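\documentclass[a4paper,10pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
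\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title[Quadratic twists of Selmer rank two]{Quadratic twists of Selmer rank two: a positive proportion in the geometric ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11N32, 11N36}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ whose $2$-division field has degree $6$, and order its quadratic twists by the canonical height of their lowest non-torsion point. We prove that a positive proportion of them have $2$-Selmer rank exactly $2$. Under the Parity Conjecture, these twists have rank exactly $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $A$ and $B$ such that the polynomial $f(x)=x^3+Ax+B$ has Galois group $S_3$ over $\Q$, and let $E$ be the elliptic curve $y^2=f(x)$. This hypothesis holds for $100\%$ of elliptic curves over $\Q$ ordered by height. For a squarefree integer $d$, we write $E_d$ for the twist
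\begin{equation*}
dy^2=x^3+Ax+B,
\end{equation*}
$\omega(E_d)$ for its root number and $\Sel_2(E_d)$ for its $2$-Selmer group. Since $E_d$ has no rational point of order $2$, we have
\begin{equation}\label{descent}
\dim\Sel_2(E_d)=\rank E_d(\Q)+\dim\Sha(E_d)[2].
\end{equation}
The Parity Conjecture predicts that $(-1)^{\rank E_d(\Q)}=\omega(E_d)$. All implied constants may depend on $E$.

When the twists are ordered by $|d|$, Smith \cite{Smi2} has proved that those of rank at least $2$ have density zero. Le Boudec \cite{LB2} found that a geometric ordering behaves differently. Let $\cH(Y)$ be the set of squarefree $d$ for which $E_d(\Q)$ contains a non-torsion point of canonical height at most $\log Y$, where the canonical height is normalized as in \eqref{heights} below. He proved that $\#\cH(Y)\asymp Y^4$ and that each root number occurs for a positive proportion of $d\in\cH(Y)$. Under the Parity Conjecture, a positive proportion of these twists therefore have rank \emph{at least} $2$. See Petit \cite{Pet} for a related ordering. Le Boudec conjectured that
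\begin{equation}\label{conjecture}
\#\{d\in\cH(Y),\ \rank E_d(\Q)=\iota\}\sim\tfrac12\,\#\cH(Y)\qquad(\iota\in\{1,2\}).
\end{equation}

Any progress on \eqref{conjecture} requires sharp upper bounds for ranks. The difficulty is that $\cH(Y)$ is thin. It consists of squarefree parts of values of the form $uF(u,v)$, where
\begin{equation*}
F(u,v)=v^3+Au^2v+Bu^3,
\end{equation*}
so it has about $Y^4$ elements, of size up to about $Y^8$. Koymans and Smith \cite{KS}, extending work of Koymans, Pagano and Sofos \cite{KPS}, have bounded the exponential moments of the rank in such families. Their method leaves the large prime factors of $d$ uncontrolled and gives unspecified constants. Exact ranks have been obtained by forcing every factor of a twisting polynomial to be prime, as in the works of Koymans and Pagano \cite{KP} for rank $1$ and of Achenjang and Woo \cite{AW} for rank $2$. These results concern curves with full rational $2$-torsion, and subsets of density zero in the families considered.

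Our main result is the following.

\begin{theorem}\label{Theorem Selmer}
We have
\begin{equation*}
\#\{d\in\cH(Y),\ \omega(E_d)=1,\ \dim\Sel_2(E_d)=2\}\gg\#\cH(Y)
\end{equation*}
and
\begin{equation*}
\#\{d\in\cH(Y),\ \omega(E_d)=-1,\ \dim\Sel_2(E_d)\le3\}\gg\#\cH(Y)
\end{equation*}
for all sufficiently large $Y$.
\end{theorem}

In particular, a positive proportion of the twists in $\cH(Y)$ have rank $1$ or $2$, unconditionally. Under the hypothesis already made in \cite{LB2}, we obtain the order of magnitude predicted by \eqref{conjecture} for $\iota=2$.

\begin{theorem}\label{Theorem Rank}
If the Parity Conjecture holds for the twists of $E$, then
\begin{equation*}
\liminf_{Y\to\infty}\frac{\#\{d\in\cH(Y),\ \rank E_d(\Q)=2,\ \Sha(E_d)[2]=0\}}{\#\cH(Y)}>0.
\end{equation*}
\end{theorem}

Gouv\^ea and Mazur \cite{GM} deduced from the Parity Conjecture that there are $\gg T^{1/2-\varepsilon}$ twists of rank at least $2$ with $|d|\le T$. Since $|d|\ll Y^8$ for $d\in\cH(Y)$, their theorem now holds with the exact rank.

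\begin{corollary}
For large $T$, there are $\gg T^{1/2}$ squarefree integers $d$ with $|d|\le T$ such that $E_d(\Q)$ is infinite and $\dim\Sel_2(E_d)=2$. Under the Parity Conjecture, all these twists have rank $2$.
\end{corollary}

Let us describe the proof. We consider the pairs $(u,v)$ of size $X$ for which $F(u,v)=mq$, where $m\le X^\delta$ and $q$ is a prime modulo which $f$ has exactly one root. These form a positive proportion of all pairs. We count them by the method of Heath-Brown \cite{HB2} and Heath-Brown and Moroz \cite{HBM}, in the form of Harman's sieve \cite{Har}. Related adaptations of that method are due to Helfgott \cite{Hel} and Lachand \cite{Lac}.

The prime $q$ changes the Selmer rank by exactly $1$, so it is enough to study the Selmer group from which $q$ has been removed. We cannot show that this group is independent of the primality of $q$. Using the quadratic large sieve, we show instead that primality increases the probability of a large Selmer rank by a factor of at most $6+O(\delta)$. Without the primality condition, the Selmer rank follows the Markov chain of Swinnerton-Dyer \cite{SD} and Klagsbrun, Mazur and Rubin \cite{KMR2}, and it is too large with probability less than $0.162$. The argument succeeds because $6\times0.162<1$.

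We do not prove that the densities in \eqref{conjecture} exist, and we do not reach the case $\iota=1$. For that case the probability of failure is $0.58\ldots$, and the factor $6$ would have to be lowered below the value $2$ imposed by the parity problem of sieve theory.

\section{Preliminaries}

\subsection{Notation}

Fix $\nu\in\{-1,1\}$. Replacing $(A,B)$ by $(t^2A,t^3B)$ permutes the twists of $E$ and preserves canonical heights. As both root numbers occur among the twists, we may assume that $\omega(E)=\nu$. We set $\Delta=-4A^3-27B^2$ and $W=8\prod_{p\mid6\Delta}p$. Taking $t=W^2$, which changes neither the curve nor $W$, we may also assume that $W$ divides $A$ and $B$.

Let $\chi$ be the character of $\Q(\sqrt\Delta)$, whose conductor divides $W$, and let $\rho(n)$ be the number of roots of $f$ modulo $n$. For $p\nmid W$ we have $\rho(p)\in\{0,1,3\}$, and $\rho(p)=1$ if and only if $\chi(p)=-1$.

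Let $X$ be large and $\cL=\log X$. We fix a small $\delta\in(0,1/100)$. Implied constants may depend on $\delta$, except those in terms written $O(\delta)$. The letter $J$ denotes an arbitrarily large fixed exponent, on which implied constants may also depend, and $\tau$ is the divisor function on integers or ideals.

Choose $C\ge1$ such that $F$ and $\partial F/\partial v$ are positive on $[1,2]\times[C,2C]$, and set
\begin{gather*}
\cA=\{(u,v)\in\Z^2,\ X<u\le2X,\ CX<v\le2CX,\ u\equiv v\equiv1\bmod W,\ \gcd(u,v)=1\},\\
Z=\frac{CX^2}{W^2}\prod_{p\nmid W}\Big(1-\frac1{p^2}\Big).
\end{gather*}
Let $\varpi$ be $Z$ times the probability density of $F(u,v)$ for a uniformly distributed real point of the box defining $\cA$. This function is supported on $t\asymp X^3$. The change of variable $v\mapsto F(u,v)$ shows that its supremum and total variation are $O(X^{-1})$.

Let $K=\Q(\theta)$, where $f(\theta)=0$. To $(u,v)\in\cA$ we attach the ideal $\fz=(v-\theta u)$, of norm $F(u,v)\equiv1\bmod W$. We call an ideal $\fd$ \emph{cyclic} if $\mathcal O_K/\fd$ is a cyclic group of order $n$ coprime to $W$. Such ideals correspond to the roots $r$ of $f$ modulo $n$, and $\fd\mid\fz$ if and only if $v\equiv ru\bmod n$. Every divisor of $\fz$ is cyclic. We put $g(\fd)=n^{-1}\prod_{p\mid n}(1+1/p)^{-1}$ if $\fd$ is cyclic, and $g(\fd)=0$ otherwise.

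Let $\cM$ be the set of cyclic ideals $\fm$ whose norm $m$ is squarefree and satisfies $m\le X^\delta$ and $\chi(m)=-1$. The pairs that we use are those of
\begin{equation*}
\cP=\{(u,v)\in\cA,\ \fz\text{ is the product of some }\fm\in\cM\text{ and a prime ideal}\}.
\end{equation*}
Here $\fm$ is determined by $(u,v)$. By the prime ideal theorem, there is $\mathfrak S>0$ such that
\begin{equation*}
\Pi(t):=\prod_{p<t,\ p\nmid W}\Big(1-\frac{\rho(p)}{p+1}\Big)\sim\frac{e^{-\gamma}\mathfrak S}{\log t}.
\end{equation*}
Our two main terms will be multiples of
\begin{equation*}
\Xi=\frac{\mathfrak SZ}{\cL}\sum_{\fm\in\cM}g_1(m),\qquad\text{where}\quad g_1(m)=\prod_{p\mid m}\frac{p-1}{p(p+1-\rho(p))}.
\end{equation*}
Since $\rho(p)$ has mean $1$, the sum over $\fm$ would be $\asymp\cL$ without the condition $\chi(m)=-1$. This condition can be met by inserting or omitting a fixed prime with $\rho(p)=1$. Hence
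\begin{equation}\label{size Xi}
\Xi\asymp X^2.
\end{equation}

We set $y=\exp(\cL^{1/2})$, and call an ideal \emph{rough} if its prime factors have norm at least $y$. We use the fundamental lemma and the linear sieve \cite[Chapters 6 and 11]{FI}, and the standard bound
\begin{equation}\label{divisor}
\sum_{0<|(u,v)|\ll X}\tau((v-\theta u))^k\ll_k X^2\cL^{O_k(1)}.
\end{equation}
We also use the Siegel--Walfisz theorem for Hecke characters of a fixed number field (see \cite{Mit}). It states that if $\psi$ is unitary, is not of the form $\N^{i\xi}$, and has conductor and archimedean parameters bounded by $(\log t)^J$, then for some $c>0$,
\begin{equation}\label{SW}
\sum_{\N\fp\le t}\psi(\fp)\ll t\exp(-c\sqrt{\log t}).
\end{equation}

\subsection{Values of $F$ with a large prime factor}

The goal of this subsection is the lower bound for $\#\cP$ given in Lemma \ref{Lemma lower}. We start with a classical level of distribution estimate.

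\begin{lemma}\label{Lemma I}
For $1\le D\le X^2$, with the supremum taken over intervals $I$, we have
\begin{equation*}
\sum_{\N\fd\le D}\sup_I\Big|\#\{(u,v)\in\cA,\ F(u,v)\in I,\ \fd\mid\fz\}-g(\fd)\int_I\varpi\Big|\ll X^{3/2+\varepsilon}D^{1/4}.
\end{equation*}
\end{lemma}

\begin{proof}
Only cyclic ideals $\fd$ contribute. The condition $\fd\mid\fz$ defines a lattice of determinant $n=\N\fd$, with first minimum $\lambda_\fd\ll n^{1/2}$. We detect $\gcd(u,v)=1$ by summing $\mu(k)$ over the common divisors $k$ of $u$ and $v$, which are coprime to $W$. By the divisor bound, the terms with $k>k_0$ contribute $O(X^{2+\varepsilon}/k_0)$ in total.

For $k\le k_0$, we count points of a coset of a sublattice of determinant $W^2k^2n/\gcd(k,n)$ in a semialgebraic region of bounded complexity and diameter $O(X)$. Their number is the area divided by the determinant, up to $O(X/\lambda_\fd)$. Completing the sum over $k$ gives the stated main term, again with total error $O(X^{2+\varepsilon}/k_0)$. A non-zero vector of length $O(D^{1/2})$ lies in $O(X^\varepsilon)$ of our lattices, so $\sum_\fd\lambda_\fd^{-1}\ll X^\varepsilon D^{1/2}$. The choice $k_0=X^{1/2}D^{-1/4}$ completes the proof.
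\end{proof}

In the next two lemmas, $V$ satisfies $X^{1+\delta}\ll V^3\ll X^{3/2-\delta}$ and $U=X/V$. The proofs follow the strategy of \cite{HB2}. For a function $b$ on $\Z^3$ we write $\hat b(\xi)=\sum_\beta b(\beta)e(\xi\cdot\beta)$.

\begin{lemma}\label{Lemma incidence}
Let $b$ be a bounded function supported on primitive vectors $\beta\in\Z^3$ with $|\beta|\asymp V$. Assume that for every $J$ we have $\hat b(h/r+\xi/V)\ll V^3\cL^{-J}$, uniformly for $h\in\Z^3$ and $r,|\xi|\le\cL^J$. Then, for every $J$,
\begin{equation*}
\sum_{\substack{\alpha\in\Z^3\text{ primitive}\\|\alpha|\asymp U}}\Big|\sum_{\alpha\cdot\beta=0}b(\beta)\Big|^2\ll UV^4\cL^{-J}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $D_0=V^2/U$, so that $X^\delta\ll D_0\ll VX^{-2\delta/3}$. For $\alpha\ne0$, the condition $\beta_1\times\beta_2\in\Z\alpha$ is an equivalence relation on the primitive vectors orthogonal to $\alpha$, and it has a single class if $\alpha$ is primitive. By positivity, our sum is therefore at most
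\begin{equation*}
\sum_{\alpha\in\Z^3}w(\alpha/U)\sum_{\substack{\beta_1,\beta_2\perp\alpha\\\beta_1\times\beta_2\in\Z\alpha}}b(\beta_1)\overline{b(\beta_2)},
\end{equation*}
for a suitable smooth even function $w\ge0$ with compact support in $\R^3\smallsetminus\{0\}$. As $V\ll U$, each $\beta_1$ is orthogonal to $O(U^2/V)$ of the vectors $\alpha$. The terms with $\beta_1=\pm\beta_2$ thus contribute $O(U^2V^2)=O(UV^4/D_0)$. The other terms give
\begin{equation}\label{sum D}
2\sum_{1\le D\ll D_0}\ \sum_{D\mid\beta_1\times\beta_2}w\Big(\frac{\beta_1\times\beta_2}{DU}\Big)b(\beta_1)\overline{b(\beta_2)}.
\end{equation}
The vectors $\beta_1$ and $\beta_1\times\beta_2$ leave $O(1)$ choices for $\beta_2$, so each $D$ contributes $O(U^2V^2)$. We may thus assume that $D>D_1:=D_0\cL^{-J}$.

The condition $D\mid\beta_1\times\beta_2$ says that $\beta_1$ and $\beta_2$ define the same point of $\mathbb P^2(\Z/D\Z)$. For $\xi\in\R^3$ let $b_\xi(\beta)=b(\beta)e(\xi\cdot\beta/V)$ and
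\begin{equation*}
T(\xi)=\sum_{D_1<D\ll D_0}\ \sum_{P\in\mathbb P^2(\Z/D\Z)}\Big|\sum_{\beta\in P}b_\xi(\beta)\Big|^2.
\end{equation*}
After multiplication by a fixed smooth cutoff, the function $(x_1,x_2)\mapsto w(D_0\,x_1\times x_2/D)$ has Fourier transform $\ll_k(1+|\xi|\cL^{-J})^{-k}$ on $\R^6$, uniformly in $D>D_1$. By Fourier inversion in \eqref{sum D}, it is enough to prove that $T(\xi)\ll V^6/D_1$ for all $\xi$, with a further saving of any power of $\cL$ when $|\xi|\le\cL^{2J}$.

Let $\mathcal E_r$ be the sum of $|\hat b_\xi|^2$ over the points of exact order $r$ of $(\R/\Z)^3$. Each $P$ consists of at most $D$ residue classes. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation*}
T(\xi)\le\sum_{D_1<D\ll D_0}\frac1{D^2}\sum_{r\mid D}\mathcal E_r\ll\frac1{D_1}\sum_{r\ll D_0}\frac{\mathcal E_r}r.
\end{equation*}
A subgroup of order $r_0$ of $(\R/\Z)^3$ has $O(1+\epsilon r_0)$ elements within distance $\epsilon$ of $0$. Indeed, if one of them is non-zero, its multiples provide $\gg1/\epsilon$ disjoint translates of this neighbourhood. Now let $R\ll D_0$. If points of orders $r,r_0\in(R,2R]$ are within $1/V$ of each other, then $r$ times the second is within $2R/V$ of $0$, and $r$ determines the first. Each such point therefore has $O(1+R^2/V)$ neighbours, and the large sieve in dimension $3$ gives
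\begin{equation*}
\sum_{R<r\le2R}\frac{\mathcal E_r}r\ll V^6\Big(\frac1R+\frac RV\Big).
\end{equation*}
This proves the first bound for $T(\xi)$. The second follows on using the hypothesis for $r$ up to a large power of $\cL$.
\end{proof}

\begin{lemma}\label{Lemma II}
Let $b$ be supported on rough ideals of norm in $[V^3,2V^3]$, with $b(\fb)\ll\cL$. Assume that for every $J$ we have $\sum_\fb b(\fb)\psi(\fb)\ll V^3\cL^{-J}$ for all unitary Hecke characters $\psi$ of $K$ with conductor and archimedean parameters bounded by $\cL^J$. If $|a(\fa)|\le\tau(\fa)^2$, then, for every $J$,
\begin{equation*}
\sum_{(u,v)\in\cA}\ \sum_{\fa\fb=\fz}a(\fa)b(\fb)\ll X^2\cL^{-J}.
\end{equation*}
\end{lemma}

\begin{proof}
We may restrict $a$ and $b$ to ideals divisible by no rational prime. This changes $b$ at $O(V^3y^{-2/3})$ ideals, so the hypothesis is preserved. We may then drop the condition $\gcd(u,v)=1$. Indeed, a prime $p$ dividing $u$ and $v$ now lies below a prime factor of $\fb$, so $p\ge y^{1/3}$, and such pairs are negligible by \eqref{divisor} and the Cauchy--Schwarz inequality. In the same way, we may smooth the characteristic function of the box at scale $X\cL^{-J}$, at a cost of $O(X^2\cL^{O(1)-J/2})$. We write the smoothed function as $\Phi((v-\theta u)/X)$, where $\Phi$ has compact support in $K_\R^\times=(K\otimes\R)^\times$ and derivatives of order $k$ of size $O(\cL^{Jk})$.

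We fix the ideal class of $\fb$ and an integral ideal $\fc$ in the inverse class. Let $\phi$ be a smooth compactly supported function on $K_\R^\times$ whose translates by the units add up to $1$ on the set $\N\fc\le|\N x|\le2\N\fc$. We sum over the generators $\beta$ of $\fb\fc$ with weight $\phi(\beta/V)$, and put $\alpha=(v-\theta u)/\beta$. Then $\alpha$ and $\beta$ are primitive vectors of the lattices $\fc^{-1}$ and $\fc$, with $|\alpha|\asymp U$ and $|\beta|\asymp V$.

Let $\ell(x)$ be the coefficient of $\theta^2$ in $x\in K$. The pair $(\alpha,\beta)$ has weight $\Phi(\alpha\beta/X)$, and is subject to $\ell(\alpha\beta)=0$ and $\alpha\beta\in1-\theta+W\Z[\theta]$. We remove the last condition by fixing $\alpha$ and $\beta$ modulo a fixed integer. We separate the variables in $\Phi$ by Mellin inversion on $K_\R^\times$, which costs $\cL^{O(J)}$. By \eqref{divisor}, only characters $\psi_\infty$ with parameters at most $\cL^{2J}$ need to be kept.

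The form $\ell(\alpha\beta)$ is rational and non-degenerate. Identifying $\fc$ with $\Z^3$, the equation $\ell(\alpha\beta)=0$ thus reads $\alpha^*\cdot\beta=0$, where $\alpha^*\in\Z^3$ is primitive, has length $\asymp U$, and determines $\alpha$ up to sign. Since $\sum_\alpha|a(\alpha\fc)|^2\ll U^3\cL^{O(1)}$, the result follows from the Cauchy--Schwarz inequality and Lemma \ref{Lemma incidence}, applied with a sufficiently large exponent to the restriction of $\cL^{-1}\phi(\beta/V)\psi_\infty(\beta)b(\beta\fc^{-1})$ to a residue class.

It remains to check the hypothesis of Lemma \ref{Lemma incidence}, with any exponent $J'\ge J$. Rough ideals are coprime to all the moduli involved. After summation over the units, the weight multiplying $b(\fb)$ is therefore a smooth compactly supported function on the id\`ele class group, of level $\cL^{O(J')}$ and with derivatives of order $k$ of size $\cL^{O(J'k)}$. Fourier inversion expresses it, up to a negligible error, as an integral of Hecke characters whose conductors, parameters and total mass are $\cL^{O(J')}$. The assumption on $b$ now applies.
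\end{proof}

\begin{lemma}\label{Lemma lower}
For large $X$, we have $\#\cP\ge(1/3-O(\delta))\,\Xi$.
\end{lemma}

\begin{proof}
Let $\kappa=\operatorname{Res}_{s=1}\zeta_K(s)\prod_{\N\fp<y}(1-1/\N\fp)$, so that $\kappa\sim e^{-\gamma}/\log y$. For $\fm\in\cM$ and rough $\fn$, we compare the two sequences
\begin{equation*}
x_\fm(\fn)=\#\{(u,v)\in\cA,\ \fz=\fm\fn\},\qquad x'_\fm(\fn)=\kappa^{-1}\Pi(y)g_1(m)\,m\,\varpi(m\N\fn).
\end{equation*}
Both are supported on $X^{3-\delta}\ll\N\fn\ll X^3$. The sum of $x_\fm(\fn)$ over $\fm\in\cM$ and prime $\fn$ is $\#\cP$. By the prime ideal theorem, the same sum of $x'_\fm(\fn)$ is
\begin{equation*}
(1+o(1))\,\mathfrak SZ\sum_{\fm\in\cM}\frac{g_1(m)}{\log(X^3/m)}\ge\Big(\frac13+o(1)\Big)\Xi.
\end{equation*}
Writing $R_\fm=x_\fm-x'_\fm$, we must show that the sum of $R_\fm(\fn)$ over $\fm$ and prime $\fn$ is $O(\delta)\Xi$. In the rest of the proof, all ideals other than $\fm$ and $\fz$ are rough.

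\emph{Linear sums.} We first claim that
\begin{equation}\label{type I}
\sum_{\fm\in\cM}\ \sum_{m\N\fd\ll X^{2-\delta}}\tau(\fd)\sup_I\Big|\sum_{\fd\mid\fn,\ \N\fn\in I}R_\fm(\fn)\Big|\ll X^2\exp(-\cL^{1/3}).
\end{equation}
The ideals $\fd$ for which $m\N\fd$ is not squarefree satisfy $\sum\tau(\fd)/\N\fd\ll\cL^{O(1)}y^{-1/2}$, so they are negligible by Lemma \ref{Lemma I}. For the others, we sift the pairs with $\fm\fd\mid\fz$ by the conditions $p\mid F(u,v)/m$, for $p<y$ and $p\nmid W$. These have density $\rho(p)/(p+1)$ if $p\nmid m$, and $1/p$ if $p\mid m$. The fundamental lemma with level $X^{\delta/2}$ gives for $x_\fm$ the main term
\begin{equation*}
\big(1+O(e^{-\delta\sqrt\cL/2})\big)\frac{\Pi(y)g_1(m)}{\N\fd}\int_{mI}\varpi,
\end{equation*}
and the remainders are bounded by Lemma \ref{Lemma I}. The fundamental lemma for the ideals of $K$ gives the same main term for $x'_\fm$. This proves \eqref{type I}.

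\emph{Bilinear sums.} Fix a total order on prime ideals compatible with the norm. We call $b$ \emph{admissible} if $b(\fb)=\sum_{\fb=\fr\fp}c(\fr)$, where $|c(\fr)|\le1$ and $\fp$ runs over an interval of primes depending on $\fr$. Let $\mathcal I=[X^{1+\delta},X^{3/2-\delta}]$. We claim that for admissible $b$ and $|a|\le\tau$,
\begin{equation}\label{type II}
\sum_{\fm\in\cM}\ \sum_\fa\ \sum_{\N\fb\in\mathcal I}a(\fa)b(\fb)R_\fm(\fa\fb)\ll X^2\cL^{-J}.
\end{equation}
We cut $\mathcal I$ into intervals of ratio between $3/2$ and $2$, and each of these into short intervals of relative length $\asymp\exp(-\cL^{1/10})$. Let $b^\sharp(\fb)$ be the mean of $b$ over the rough ideals whose norm lies in the same short interval as $\N\fb$. The contribution of $b^\sharp$ is acceptable by \eqref{type I} with $\fd=\fa$. The function $b-b^\sharp$ has sum zero on each short interval, so its contribution against $x'_\fm$ is acceptable by the bound for the variation of $\varpi$.

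Its contribution against $x_\fm$ is covered by Lemma \ref{Lemma II}, on merging $\fm$ with $\fa$. Indeed, for $\psi=\N^{i\xi}$ the hypothesis of that lemma holds by the definition of $b^\sharp$. For other $\psi$, we apply \eqref{SW} to the variable $\fp$ in $b$, and to the largest prime factor of $\fb$ in $b^\sharp$, on each short interval. This saves $\exp(-c\cL^{1/4})$, and \eqref{type II} follows.

\emph{The sieve.} By Lemma \ref{Lemma I}, \eqref{divisor} and the Cauchy--Schwarz inequality, the ideals $\fn$ divisible by the square of a prime of norm at most $X^{1-4\delta}$ are negligible for $x_\fm$, even with weights $\tau(\fn)^{O(1)}$. The same is clear for $x'_\fm$, and we ignore these ideals from now on.

Let $z=X^{1/2-2\delta}$, let $1_z$ be the characteristic function of the ideals with no prime factor of norm less than $z$, and let $j(\fn)$ be the number of distinct prime factors of $\fn$ of norm at most $X$. We have
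\begin{equation*}
\Theta(\fn):=1_z(\fn)(1-j(\fn))=\sum_{\fd_0\fe\mid\fn}\mu(\fd_0\fe),
\end{equation*}
where $\fd_0$ is $(1)$ or a prime of norm in $[z,X]$, and $\fe$ is a product of primes of norm less than $z$. The terms with $\N(\fd_0\fe)\le X^{1+\delta}$ are covered by \eqref{type I}. For the others, we multiply $\fd_0$ by the primes of $\fe$, one at a time, until the norm exceeds $X^{1+\delta}$. This gives
\begin{equation*}
\fd_0\fe=\fr\fp\fe',\qquad\N\fr\le X^{1+\delta}<\N(\fr\fp)\le X^{3/2-\delta}.
\end{equation*}
We average over all orderings of the primes of $\fe$. If $\fr$ and $\fe'$ contain $i$ and $i'$ of them, this factorization has weight $i!\,i'!/(i+i'+1)!$. For each of the $O(\cL^2)$ pairs $(i,i')$ we obtain a sum of the form \eqref{type II}, with $\fb=\fr\fp$. Hence $\sum_{\fm,\fn}\Theta(\fn)R_\fm(\fn)=o(X^2)$.

It remains to treat the difference between the characteristic function of the primes and $\Theta$. It vanishes at primes and equals $1_z(\fn)(j(\fn)-1)$ at composite $\fn$. We call $\fn$ \emph{borderline} if $1_z(\fn)=1$ and $\fn$ has a divisor $\fd$ for which $\cL^{-1}\log\N\fd$ is within $4\delta$ of $1$ or of $3/2$. Such $\fd$ have at most three prime factors, and $\sum1/\N\fd=O(\delta)$. Lemma \ref{Lemma I} and an upper bound sieve by the primes up to $X^{1/10}$ show that borderline ideals have total mass $O(\delta)\Xi$ for each of the two sequences.

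Suppose that $\fn$ is composite and not borderline, with $1_z(\fn)=1$. If $j(\fn)=0$, then $\fn$ is a product of two primes, exactly one of which has norm in $\mathcal I$. If $j(\fn)\ge2$, let $\fp_1$ and $\fp_2$ be any two of the primes counted by $j(\fn)$. Then $X^{1-4\delta}\le\N(\fp_1\fp_2)\le X^2$, so exactly one of $\fp_1\fp_2$ and $\fn/\fp_1\fp_2$ has norm in $\mathcal I$. We share the weight $j(\fn)-1$ equally among these pairs. Up to $O(1)$ on borderline ideals, our difference is thus
\begin{equation*}
\sum_{\fa\fb=\fn,\ \N\fb\in\mathcal I}1_z(\fa)1_z(\fb)c(\fa,\fb),
\end{equation*}
where $c(\fa,\fb)$ is bounded and depends only on $j(\fa)$, $j(\fb)$ and the numbers of prime factors of $\fa$ and $\fb$. Once these four integers are fixed, the coefficient of $\fb$ is admissible, with $\fp$ its largest prime factor. An application of \eqref{type II} completes the proof.
\end{proof}

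\subsection{Selmer groups with prescribed local conditions}

We identify the $2$-torsion of every twist with $E[2]$. Let $n\ge1$ be coprime to $W$, and let $\sigma=(\sigma_p)$ be a family of signs indexed by the primes dividing $n$ to an odd power. We define a Selmer group $S(n,\sigma)\subset H^1(\Q,E[2])$ as follows. At these primes $p$, the local condition is the Kummer image of the twist of $E$ by $pt$, where $t\in\Z_p^\times$ has Legendre symbol $\sigma_p$. At all other places it is the Kummer image of $E$. We let $s(n,\sigma)=\dim S(n,\sigma)$.

The following lemma is due to Klagsbrun, Mazur and Rubin \cite[Section 7]{KMR2}. We recall its proof.

\begin{lemma}\label{Lemma step}
Let $p\nmid nW$, and let $i$ be the dimension of the image of $S(n,\sigma)$ in $H^1(\Q_p,E[2])$. The difference $s(np,(\sigma,\sigma_p))-s(n,\sigma)$ is $0$ if $\rho(p)=0$, and $1-2i$ if $\rho(p)=1$. If $\rho(p)=3$, it is $-2$ for $i=2$ and $0$ for $i=1$, while for $i=0$ it is $0$ for one value of $\sigma_p$ and $2$ for the other.
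\end{lemma}

\begin{proof}
The local cohomology groups carry quadratic forms which refine the Tate pairings and add up to zero on global classes. The Kummer image of every twist is Lagrangian for these forms (see \cite[Section 4]{PR} and \cite[Lemma 5.2]{KMR1}). Let $\Lambda_0$ be the unramified subspace at $p$, and let $\Lambda_\pm$ be the local conditions for $\sigma_p=\pm1$. We have $\Lambda_0\cap\Lambda_\pm=0$ by \cite[Lemma 2.11]{MR}. By Poitou--Tate duality, the Selmer group with no condition at $p$ has a Lagrangian image $\Lambda$ in $H^1(\Q_p,E[2])$. We have $i=\dim\Lambda\cap\Lambda_0$, and the difference to be computed is $\dim\Lambda\cap\Lambda_\pm-i$.

If $\rho(p)=0$, the local space is zero. If $\rho(p)=1$, it is a hyperbolic plane, whose only Lagrangians are $\Lambda_0$ and $\Lambda_+=\Lambda_-$. If $\rho(p)=3$, it has dimension $4$, and its Lagrangians form two families of three. Distinct members of one family are transverse, and members of different families meet in a line. The Kummer images of a point of order $2$ on the two ramified twists differ by a non-zero unramified class, so $\Lambda_+\ne\Lambda_-$. Thus $\{\Lambda_0,\Lambda_+,\Lambda_-\}$ is one of the families, and the result follows in every case.
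\end{proof}

Let $\pi(n)$ be the proportion of the families $\sigma$ for which $s(n,\sigma)\ge3$, and set
\begin{equation*}
G(n)=\prod_{p\mid n}\frac{p-1}{p-\rho(p)}.
\end{equation*}
From now on, $\sum_{u,\fm}$ denotes summation over $\fm\in\cM$ and $X<u\le2X$, with $u\equiv1\bmod W$ and $\gcd(u,m)=1$. For fixed $m$, the convolution method gives
\begin{equation*}
\sum_uG(u)=\frac XW\prod_{p\mid m}\Big(1-\frac1p\Big)\prod_{p\nmid mW}\Big(1+\frac{G(p)-1}p\Big)+O(X^\varepsilon).
\end{equation*}
From the identity
\begin{equation}\label{Euler}
\Big(1-\frac{\rho(p)}p\Big)\Big(1+\frac{G(p)-1}p\Big)=\Big(1-\frac1{p^2}\Big)\Big(1-\frac{\rho(p)}{p+1}\Big),
\end{equation}
we deduce that
\begin{equation}\label{mass}
\sum_{u,\fm}\frac{G(um)}m\sim\frac XW\prod_{p\nmid W}\Big(1+\frac{G(p)-1}p\Big)\sum_{\fm\in\cM}g_1(m)\asymp X\cL.
\end{equation}

The next lemma shows that the Markov model of \cite{KMR2} is valid for these weights. The division into cells is a simple case of the grids of Smith \cite{Smi1}.

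\begin{lemma}\label{Lemma Markov}
For large $X$, we have
\begin{equation*}
\sum_{u,\fm}\pi(um)\frac{G(um)}m\le0.162\sum_{u,\fm}\frac{G(um)}m.
\end{equation*}
\end{lemma}

\begin{proof}
We choose $(u,m)$ with probability proportional to $\rho(m)G(um)/m$, and then $\sigma$ uniformly. We have to bound the probability that $s(um,\sigma)\ge3$.

\emph{Cells.} Consider the model in which $u$ is a uniform integer in $[1,2X]$, and each prime $p\le X^\delta$ not dividing $W$ divides the squarefree integer $m$ independently, with probability $\rho(p)/(p+\rho(p))$. By \eqref{mass}, our measure has density $O(G(u)G(m))$ with respect to this model, and this density is bounded in $L^2$. We may therefore discard any event of probability $o(1)$ in the model. In the model, a squarefree $r$ divides $um$ with probability at most $\tau(r)^2/r$.

Let $y_1=\exp(\cL^{1/100})$ and divide $(y_1,\infty)$ into intervals of ratio $1+\cL^{-3}$, which we call bins. By the last remark and the Tur\'an--Kubilius inequality, we may assume the following.
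\begin{itemize}
\item[(i)] The prime factors of $um$ exceeding $y_1$ are simple and lie in distinct bins.
\item[(ii)] The integer $um$ has at most $\frac52\log\cL$ distinct prime factors. At most $\frac1{10}\log\cL$ of them are $\le y_1$, and at least $\frac45\log\cL$ of them exceed $y_1$ and have $\rho(p)=1$.
\item[(iii)] The numbers $\log(u/X)$, $\log(2X/u)$ and $\log(X^\delta/m)$ exceed $\cL^{-2}$.
\end{itemize}
Let $M$ be the field generated by $E[2]$ and the $W$-th roots of unity. The \emph{cell} of $(u,m)$ consists of the pairs obtained by replacing each prime factor $p>y_1$ of $um$ by any prime in the same bin with the same Frobenius class in $\Gal(M/\Q)$. All these pairs satisfy our summation conditions, and their probabilities agree up to a factor $1+o(1)$. We may thus fix a cell, and regard its primes as independent and uniformly distributed.

\emph{Characters.} Consider the non-trivial Hecke characters $\psi$ of subfields of $M$ whose order divides $[M:\Q]$. Let $r(\psi)$ be the product of the primes $p\nmid W$ above which $\psi$ ramifies. The conductor of $\psi$ has norm $O(r(\psi)^{[M:\Q]})$. We call an integer $r>\cL^{100}$ \emph{exceptional} if $r=r(\psi)$ for some $\psi$ whose $L$-function has a zero with real part greater than $1-c$ and imaginary part at most $\cL^{20}$ in absolute value.

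The primitive finite order characters of a fixed number field with conductor of norm at most $Q$ have in total $\ll(QT)^{O(c)}(\log QT)^{O(1)}$ zeros with real part greater than $1-c$ up to height $T$ (see \cite{Hux} or \cite{TZ}). For a small fixed $c>0$, there are therefore $O(R^{1/2})$ exceptional integers up to $R$. Hence the probability that $um$ has an exceptional divisor is $o(1)$. If $r(\psi)\le X^2$ is not exceptional, then
\begin{equation}\label{characters}
\sum_{\N\fp\le t}\psi(\fp)\ll t\cL^{-15}\qquad(y_1\le t\le X^2).
\end{equation}
This follows from \eqref{SW} if $r(\psi)\le\cL^{100}$, and otherwise from the explicit formula truncated at height $\cL^{20}$.

\emph{One step.} We fix the signs at the primes up to $y_1$, and reveal the other primes and their signs one at a time. Let $n$ be the part of $um$ known so far, and assume that it has no exceptional divisor. Put $S=S(n,\sigma)$ and $s=\dim S$. By (ii) and Lemma \ref{Lemma step}, we have $4^s\ll\cL^7$.

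The group $\Gal(M/\Q)$ has a normal subgroup of order $3$ with no non-zero fixed vector in $E[2]$. Thus $H^1(\Gal(M/\Q),E[2])=0$, and restriction to the absolute Galois group $\Gamma_M$ of $M$ is injective on $S$. As $E[2]$ is absolutely irreducible, the evaluation map $\Gamma_M\to\Hom(S,E[2])$ is surjective. Let $\gamma_0$ represent the Frobenius class of the next prime $p$, and let $k\subset M$ be its fixed field. Evaluation of cocycles then gives a surjective homomorphism
\begin{equation*}
\Gamma_k\longrightarrow\langle\gamma_0\rangle\times\Hom\big(S,E[2]/(\gamma_0-1)E[2]\big),
\end{equation*}
unramified outside $nW$. The possible primes $p$ correspond, with constant multiplicity, to the degree one primes of $k$ with norm in the bin whose Frobenius has first component $\gamma_0$. The second component is then the restriction map from $S$ to $H^1_{\mathrm{ur}}(\Q_p,E[2])\cong E[2]/(\gamma_0-1)E[2]$.

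If the bin lies near $t$, there are $\gg t\cL^{-4}$ possible primes $p$. By \eqref{characters}, the restriction map is uniformly distributed, up to $O(4^s\cL^{-11})=O(\cL^{-4})$ in total variation.

Consider the Markov chain on $\Z_{\ge0}$ which goes from $s$ to $s+1$ with probability $2^{-s}$, and to $s-1$ otherwise. Up to the above error, Lemma \ref{Lemma step} shows that a prime with $\rho(p)=1$ performs one step of this chain. A prime with $\rho(p)=3$ lowers $s$ by $2$ with probability $(1-2^{-s})(1-2^{1-s})$ and raises it by $2$ with probability $2^{-2s-1}$, so it performs two steps.

\emph{Conclusion.} Apart from an event of total probability $o(1)$, we can thus couple $s(um,\sigma)$ with the position of the chain after $N\ge\frac45\log\cL$ steps, where $N$ depends only on the cell. By (ii), the starting point is at most $N/4+O(1)$. From any $s\ge4$ the chain moves down with probability at least $15/16$, so with probability $1-o(1)$ it visits $\{0,1,2,3\}$ within $N/2$ steps. By \cite[Proposition 2.4]{KMR2}, its final law is within $o(1)$ of the probability measure
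\begin{equation*}
c_s=\prod_{i\ge1}(1+2^{-i})^{-1}\prod_{i=1}^s\frac2{2^i-1}
\end{equation*}
on the integers $s\ge0$ of the appropriate parity. Since $c_1=0.8388\ldots$ and $c_0+c_2=0.9786\ldots$, the lemma follows.
\end{proof}

\subsection{An upper bound sieve}

For $(u,v)\in\cA$ with $\fm\mid\fz$ and $F(u,v)/m$ coprime to $m$, let $\sigma(u,v)$ be the family of Legendre symbols of the unit parts of $uF(u,v)$ at the primes dividing $um$ to an odd power. We set
\begin{equation*}
\cP'=\{(u,v)\in\cP,\ s(um,\sigma(u,v))\ge3\}.
\end{equation*}
This condition depends on $v$ modulo $u$, a modulus as large as $v$. The next lemma shows that we can nevertheless sieve in $v$ with level almost $X$.

\begin{lemma}\label{Lemma upper}
For large $X$, we have $\#\cP'\le(0.324+O(\delta))\,\Xi$.
\end{lemma}

\begin{proof}
Let $D=X^{1-4\delta}$, and let $\lambda_a$ be the upper bound weights of the linear sieve of level $D$, for the primes $p<D^{1/2}$ not dividing $W$. We have $|\lambda_a|\le1$ and, uniformly in $u$ and $m$,
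\begin{equation}\label{linear sieve}
\sum_{\gcd(a,um)=1}\lambda_a\frac{\rho(a)}a\le(e^\gamma+o(1))\prod_{p<D^{1/2},\ p\nmid umW}\Big(1-\frac{\rho(p)}p\Big).
\end{equation}
Let $w\ge0$ be a smooth majorant of the characteristic function of $[C,2C]$, with compact support in $(0,\infty)$ and $\hat w(0)\le(1+\delta)C$, where $\hat w(\xi)=\int w(t)e(-t\xi)\,dt$.

Fix $u$ and $\fm$. The conditions $v\equiv1\bmod W$, $\fm\mid\fz$ and $\gcd(F(u,v)/m,m)=1$ place $v$ in one of $\varphi(m)$ classes $c$ modulo $Wm^2$. The class $c$ determines the signs $\sigma_p$ for $p\mid m$. As $f$ has simple roots modulo $p$, these signs are uniformly distributed as $c$ varies. For $p\mid u$, the sign $\sigma_p$ is $(\frac vp)$ times a sign depending only on $u$.

For fixed $u$, $\fm$ and $c$, Fourier expansion in these signs and M\"obius inversion therefore express the characteristic function of the conditions $\gcd(u,v)=1$ and $s(um,\sigma(u,v))\ge3$ as
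\begin{equation*}
\Psi(v)=\sum_{\substack{nk\mid u,\ k\mid v\\nk\text{ squarefree}}}b_n\,\mu(k)\Big(\frac vn\Big).
\end{equation*}
Here $b_n=b_n(u,\fm,c)$ satisfies $|b_n|\le1$ and $\sum_cb_1=\varphi(m)\pi(um)$. We have
\begin{equation}\label{majorant}
\#\cP'\le\sum_{u,\fm}\sum_c\ \sum_{v\equiv c\bmod Wm^2}w\Big(\frac vX\Big)\Psi(v)\sum_{\substack{a\mid F(u,v)\\\gcd(a,um)=1}}\lambda_a.
\end{equation}
The condition $a\mid F(u,v)$ means that $v\equiv ru\bmod a$ for a root $r$ of $f$ modulo $a$.

\emph{The terms $n=1$.} For fixed $c$, $k$, $a$ and $r$, the sum over $v$ is $X\hat w(0)/(Wm^2ka)+O(1)$. The errors add up to $O(X^{1+2\delta+\varepsilon}D)$. By \eqref{linear sieve}, the main terms add up to at most
\begin{equation*}
(e^\gamma+o(1))\frac{X\hat w(0)}W\prod_{p<D^{1/2},\ p\nmid W}\Big(1-\frac{\rho(p)}p\Big)\sum_{u,\fm}\pi(um)\frac{G(um)}m.
\end{equation*}
By Lemma \ref{Lemma Markov}, \eqref{Euler} and \eqref{mass}, this is at most
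\begin{equation*}
(0.162+o(1))(1+\delta)\,e^\gamma\,\Pi(D^{1/2})\,Z\sum_{\fm\in\cM}g_1(m)=(0.324+O(\delta))\,\Xi.
\end{equation*}

\emph{The terms $n>1$.} We write $u=nkl$ and $c\equiv c'n\bmod Wm^2$. We fix $\fm$, $c'$, $k$ and $l$, and restrict $n$ and $a$ to dyadic ranges $n\asymp R$ and $a\asymp D'$. Put $q=Wm^2ka$ and $Q=Wm^2kD'$. The congruences on $v$ become $v\equiv xn\bmod q$, where $x$ is defined by
\begin{equation*}
x\equiv c'\bmod Wm^2,\qquad x\equiv0\bmod k,\qquad x\equiv rkl\bmod a.
\end{equation*}
In particular, $x$ does not depend on $n$. Poisson summation gives
\begin{equation*}
\sum_{v\equiv xn\bmod q}w\Big(\frac vX\Big)\Big(\frac vn\Big)=\frac{\epsilon_nX}{q\sqrt n}\sum_{h\ne0}\hat w\Big(\frac{hX}{qn}\Big)e\Big(\frac{hx}q\Big)\Big(\frac{hq}n\Big),
\end{equation*}
where $\epsilon_n$ is the normalized Gauss sum. The right-hand side vanishes if $\gcd(a,n)>1$, so the condition $\gcd(a,n)=1$ can be dropped. We truncate at $|h|\le QRX^{\varepsilon-1}$, with a negligible error, and use the identity
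\begin{equation*}
\hat w\Big(\frac{hX}{qn}\Big)=\frac nR\int w\Big(\frac{nt}R\Big)e\Big(-\frac{thX}{qR}\Big)dt.
\end{equation*}
We group the terms according to $j=ha$. The contribution to \eqref{majorant} is then
\begin{equation*}
\ll\frac X{\sqrt R}\sup_t\sum_{n\asymp R}\mu^2(2n)\Big|\sum_{0<|j|\le N}z_j(t)\Big(\frac jn\Big)\Big|,
\end{equation*}
where $N\ll QRD'X^{\varepsilon-1}$, and where $z_j(t)\ll X^\varepsilon/Q$ is independent of $n$. The quadratic large sieve of Heath-Brown \cite[Corollary 3]{HB1} states that
\begin{equation*}
\sum_{n\asymp R}\mu^2(2n)\Big|\sum_{0<|j|\le N}z_j\Big(\frac jn\Big)\Big|^2\ll(RN)^\varepsilon(R+N)N\max_j|z_j|^2.
\end{equation*}
By the Cauchy--Schwarz inequality, our contribution is therefore
\begin{equation*}
\ll X^{1+\varepsilon}\frac{\sqrt{RN}+N}Q\ll X^{2\varepsilon}R(X^{1/2}+D')\ll X^{2\varepsilon}RD.
\end{equation*}
There are $O(X\cL/R)$ pairs $(k,l)$, $O(X^{3\delta})$ pairs $(\fm,c')$ and $O(\cL^2)$ dyadic ranges. The terms $n>1$ thus contribute $O(X^{2-\delta+3\varepsilon})$, which is $o(\Xi)$ by \eqref{size Xi}.
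\end{proof}

\section{Proofs of Theorems \ref{Theorem Selmer} and \ref{Theorem Rank}}

Since $0.324<1/3$, Lemmas \ref{Lemma lower} and \ref{Lemma upper} and the estimate \eqref{size Xi} show that, if $\delta$ is fixed small enough,
\begin{equation}\label{many pairs}
\#(\cP\smallsetminus\cP')\gg X^2.
\end{equation}
Let $(u,v)\in\cP\smallsetminus\cP'$. We write $F(u,v)=mq$, where $q\gg X^{3-\delta}$ is prime, and we let $d$ be the squarefree part of $uF(u,v)$. Note that $q\mid d$.

We first bound the Selmer rank of $E_d$. The integer $uF(u,v)$ is positive and congruent to $1$ modulo $W$, so $d$ is a square in $\R$ and in $\Q_p$ for $p\mid W$. It follows that $\omega(E_d)=\omega(E)=\nu$. At the primes not dividing $dW$, the Kummer images of $E$ and $E_d$ are both the unramified subspace. Hence $\Sel_2(E_d)=S(umq,\sigma)$ for a family $\sigma$ extending $\sigma(u,v)$. Since $\chi(mq)=1$ and $\chi(m)=-1$, we have $\rho(q)=1$, and Lemma \ref{Lemma step} gives
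\begin{equation}\label{Selmer bound}
\dim\Sel_2(E_d)\le s(um,\sigma(u,v))+1\le3.
\end{equation}

Next, let $h_x(P)$ be the logarithmic height of the $x$-coordinate of $P\in E_d(\Q)$. By \cite[Lemma 3]{LB1}, the canonical height satisfies
\begin{equation}\label{heights}
\hat h_{E_d}(P)=\tfrac12h_x(P)+O(1),
\end{equation}
uniformly in $d$ and $P$. As $f(v/u)=uF(u,v)/u^4$, the curve $E_d$ has a rational point with $x$-coordinate $v/u$, and its canonical height is $\frac12\cL+O(1)$. This point is not a torsion point when $X$ is large. Choosing $X=cY^2$ with $c>0$ small enough, we get $d\in\cH(Y)$.

We now check that each $d$ arises from $O(1)$ pairs $(u,v)$. If a non-torsion point $P\in E_d(\Q)$ has $x$-coordinate $v'/u'$ in lowest terms, then $d$ divides the non-zero integer $u'F(u',v')$. By \eqref{heights}, we deduce that
\begin{equation*}
\hat h_{E_d}(P)\ge\tfrac18\log d-O(1)\ge\cL/3.
\end{equation*}
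The Mordell--Weil lattice of $E_d$ has rank at most $3$ by \eqref{Selmer bound}, and the torsion subgroup has bounded order. Therefore $E_d(\Q)$ contains $O(1)$ points of canonical height at most $\cL$, as required.

Combining this with \eqref{many pairs} and the bound $\#\cH(Y)\ll Y^4$ of \cite[Lemma 1]{LB2}, we obtain
\begin{equation*}
\#\{d\in\cH(Y),\ \omega(E_d)=\nu,\ \dim\Sel_2(E_d)\le3\}\gg Y^4\gg\#\cH(Y).
\end{equation*}
For $\nu=-1$, this is the second assertion of Theorem \ref{Theorem Selmer}.

Let $\nu=1$. Since $E_d(\Q)[2]=0$, the $2$-parity theorem of Monsky \cite{Mon} gives $(-1)^{\dim\Sel_2(E_d)}=\omega(E_d)$. The Selmer rank of the twists just counted is thus even. It is at most $3$, and it is positive by \eqref{descent}, so it equals $2$. This completes the proof of Theorem \ref{Theorem Selmer}.

Under the Parity Conjecture, the rank of these twists is even and positive. The identity \eqref{descent} then forces $\rank E_d(\Q)=2$ and $\Sha(E_d)[2]=0$, which proves Theorem \ref{Theorem Rank}.

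\end{document}
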